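\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proof}{\noindent\textit{Proof --- }}
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\la}{\lambda}
\newcommand{\ups}{\upsilon}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}
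\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf A short derivation of the equilibrium measure\\[2mm] for the Lukyanov integral}

\vspace{6mm}
Claude. Autonomous unpublished manuscript

\vspace{8mm}
{\bf Abstract}

\vspace{4mm}
\parbox{12.5cm}{\small Dworaczek Guera and Kozlowski described the equilibrium measure attached to Lukyanov's $N$-fold integral. They extracted the large-$N$ expansion of the endpoints of its support from the asymptotic solution of a $2\times2$ Riemann--Hilbert problem. We give a short and self-contained proof of their theorem. Each endpoint is read off from one scalar identity, obtained by averaging the Euler--Lagrange equation against the law of Kanter's random variable. The integral representation of the density follows from a Wronskian argument. The remainder in the expansion improves from $\Ord(N^{-3+\eta})$ to $\Ord(N^{-3})$, and several of its constants are corrected.}
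\end{center}

\tableofcontents

\section{Introduction and statement of results}

\subsection{The Lukyanov integral and its equilibrium problem}

Fix $\rr,\bb>0$ and $\alpha\in\R$, and set
\begin{equation}
p=1+\bb^2,\qquad q=1+\bb^{-2},\qquad\text{so that}\qquad \frac1p+\frac1q=1,\qquad p+q=pq\geq4 .
\end{equation}
Lukyanov \cite{Luk} proposed to compute the finite-volume expectation values of the exponential fields of the Sinh-Gordon theory from the large-$N$ behaviour of
\begin{equation}
\int_{\R^N}\dd^N x\,\prod_{j<k}\sinh[p(x_j-x_k)]\sinh[q(x_j-x_k)]\prod_{j=1}^N\ee^{-V_\alpha(x_j)} .
\end{equation}
The potential is
\begin{equation}\label{potential}
V_\alpha(x)=\rr\cosh x-\alpha x-w(x),\qquad w(x)=\int_\R\frac{\dd y}{2\pi}\,\frac{\g(y)}{\cosh(x-y)},\qquad \g=2\ln\big[1+\ee^{-\varepsilon}\big].
\end{equation}
Here $\varepsilon$ is the unique solution \cite{FKS} of the Thermodynamic Bethe Ansatz equation. With the conventions of \cite{DGK}, this equation reads
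\[
\varepsilon=2\rr\sin(\pi/p)\cosh+K*\ln\big[1+\ee^{-\varepsilon}\big],\qquad K(x)=\frac{4\sin(\pi/p)\cosh x}{\cosh 2x-\cos(2\pi/p)} .
\]
The kernel $K$ is even and positive, so $\varepsilon$ is even and $\varepsilon(x)\geq2\rr\sin(\pi/p)\cosh x$. Hence
\begin{equation}\label{hypg}
\g\ \text{is even},\qquad 0\leq\g\leq2\ln2,\qquad\int_\R\g(y)\,\ee^{3|y|}\,\dd y<+\infty .
\end{equation}
We use no other property of $\g$.

The leading behaviour of the integral is governed by an $N$-dependent equilibrium measure, which Dworaczek Guera and Kozlowski described in \cite[Theorem 1.1]{DGK}. Their proof starts from the inversion of a truncated Wiener--Hopf operator, due to Borot, Guionnet and Kozlowski \cite{BGK}, and from the uniform asymptotics of the underlying $2\times2$ Riemann--Hilbert problem. They expand two constraints on the endpoints of the support, each an integral involving the Riemann--Hilbert solution, and then solve the resulting coupled system by local inversion.

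A second route goes through Muttalib--Borodin ensembles, for which Claeys and Romano \cite{CR} characterised one-cut equilibrium measures by a conformal map with two unknown parameters. Wang \cite{Wang} recently used this map in his analysis of the ratio of Lukyanov integrals. The measure he works with is that of the bare potential $\rr\cosh x$, without the terms in $\alpha$ and $\g$.

We obtain the endpoints without inverting any operator and without a conformal map. The Euler--Lagrange equation says that a convolution $\Phi$ of the density equals $V_\alpha'$ on the support $[a,b]$. There is an explicit random variable $U\geq0$, depending only on $\bb$, for which
\[
\E\big[\Phi(b-U)\big]=pqN
\]
holds exactly. The point $b-U$ falls outside the support with probability $\Ord(N^{-4})$, and $\Phi$ is monotone there. One may therefore replace $\Phi$ by $V_\alpha'$, which leaves an elementary equation for $b$ alone.

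The ingredients are known. The variable $\ee^{-2U}$ is a multiple of Kanter's random variable \cite{Kanter}, see also \cite[Section 3]{Simon}. Forrester, Liu and Zinn-Justin \cite[Section 4.2]{FLZ} showed by the Wiener--Hopf method that the law of $\ee^{-2pU}$, which has binomial moments, has constant Muttalib--Borodin potential on its support. The identity above is a relative of the Mhaskar--Rakhmanov--Saff equation \cite{ST} and of the hard-edge equation in \cite{CR}. Our contribution is to use this half-line law as a test measure in the problem with two soft edges, where it decouples the edges to the required order.

\medskip
Subsection \ref{SSmain} states the result. Section \ref{Smeasure} establishes the regularity of the measure, the connectedness of its support and the expansion of the endpoints. Section \ref{Sdensity} proves the integral representation of the density. The Riemann--Hilbert problem appears only there, because that representation is expressed through its solution.

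\subsection{The main results}\label{SSmain}

Let $N\geq2$, $\tau_N=\ln N$ and $V_{N;\alpha}(\xi)=V_\alpha(\tau_N\xi)/(N\tau_N)$. The equilibrium measure $\widehat\mu_{\mathrm{eq};\alpha}$ is by definition the minimiser, among probability measures on $\R$, of
\begin{equation}
\mathcal E_N[\mu]=\int V_{N;\alpha}\,\dd\mu-\frac1{2\tau_N}\iint\ell\big(\tau_N(s-t)\big)\,\dd\mu(s)\,\dd\mu(t),\qquad \ell(x)=\ln\big[\sinh(px)\sinh(qx)\big].
\end{equation}
This functional is strictly convex and lower semi-continuous with compact level sets, so the minimiser exists and is unique \cite{BGK}. This is the only fact we take from \cite{BGK}, and we use no result of \cite{DGK}. The Fourier transform is $\F[f](\la)=\int f(x)\ee^{\ii\la x}\dd x$.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(i)] The measure $\widehat\mu_{\mathrm{eq};\alpha}$ has compact support and a continuous density $\widehat\varrho_{\mathrm{eq};\alpha}$. On the support, this density is the square root of a function analytic in a neighbourhood of $\R$.
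\end{itemize}
Assume further that $\rr\geq\rr_0=1$.
\begin{itemize}
\item[\rm(ii)] For every $N\geq 2$, the support is a segment $\sigma_{N;\alpha}=[a_{N;\alpha},b_{N;\alpha}]$.
\item[\rm(iii)] There is $N_0$ such that, for $N\geq N_0$,
\begin{equation}\label{densityformula}
\widehat\varrho_{\mathrm{eq};\alpha}=\mathcal W_N\big[V'_{N;\alpha}\mathbf 1_{\sigma_{N;\alpha}}\big],
\end{equation}
where $\mathcal W_N$ is the transform \eqref{WN} attached to the segment $\sigma_{N;\alpha}$.
\item[\rm(iv)] As $N\to+\infty$, locally uniformly in $\alpha$,
\begin{align}
\tau_Nb_{N;\alpha}&=\phantom{-}\ln\Big(\frac{\mathfrak d_0N}{2}\Big)+\frac{\alpha}{pqN}+\frac1{N^2}\Big\{\kappa\,\mathfrak d_1-\frac{\alpha^2}{2p^2q^2}\Big\}+\Ord\Big(\frac1{N^3}\Big),\label{expb}\\
\tau_Na_{N;\alpha}&=-\ln\Big(\frac{\mathfrak d_0N}{2}\Big)+\frac{\alpha}{pqN}-\frac1{N^2}\Big\{\kappa\,\mathfrak d_1-\frac{\alpha^2}{2p^2q^2}\Big\}+\Ord\Big(\frac1{N^3}\Big),\label{expa}
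\end{align}
with
\begin{equation}\label{constants}
\mathfrak d_0=\frac{2\,p^{\frac1{2p}}q^{\frac1{2q}}}{\rr\sqrt\pi}\,\Gamma\Big(\frac1{2p}\Big)\Gamma\Big(\frac1{2q}\Big),\qquad
\mathfrak d_1=\frac{\rr^2}{2\pi pq}\sin\frac{\pi}{2p}\,\sin\frac{\pi}{2q},\qquad
\kappa=1-\frac{2\F[\g](\ii)}{\pi\rr}.
\end{equation}
\end{itemize}
\end{theorem}

This is Theorem 1.1 of \cite{DGK}, with an explicit $\rr_0$, a smaller remainder and corrected constants. The expansions printed there do not hold literally. (We refer throughout to the arXiv version of June 2024. The indicator $\mathbf 1_{1<\zeta}$ occurring there equals $1$, since $\zeta=2$.) They differ from \eqref{expb}--\eqref{constants} in five places:
\begin{enumerate}
\item the exponents of $p$ and $q$ in $\mathfrak d_0$ have the opposite sign;
\item $\mathfrak d_1$ is twice as large;
\item $\F[\g](\ii)$ carries an extra factor $1+\alpha/\pi$;
\item the $\alpha^2$ term of the lower endpoint has the opposite sign;
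\item $\F[\g](\ii)$ has the opposite sign.
\end{enumerate}
The first four are slips of transcription: the formulae for the exponentials of the endpoints in \cite[Lemma 2.8]{DGK} lead to our values. The third and the fourth also contradict the symmetry $a_{N;\alpha}=-b_{N;-\alpha}$. The fifth originates in the proof of \cite[Proposition 2.4]{DGK}, where $w$ is added to the potential instead of being subtracted.

The constants $\mathfrak d_0$ and $\mathfrak d_1$ can be checked independently. For $\g=0$, $\alpha=0$, $\rr=1$ and $N=10$, Wang \cite{Wang} computes numerically the endpoint $4.65303767$ when $\bb=1$ and $4.75078442$ when $\bb=\sqrt2$. The expansion \eqref{expb} gives $4.653038$ and $4.750784$.

\section{The equilibrium measure and its support}\label{Smeasure}

We work in the unscaled variable $x=\tau_N\xi$ and write $V=V_\alpha$. Let $\nu$ be $N$ times the image of $\widehat\mu_{\mathrm{eq};\alpha}$ under $\xi\mapsto\tau_N\xi$. Among positive measures of mass $N$, it minimises
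\[
I[\nu]=\int V\,\dd\nu-\frac12\iint\ell(x-y)\,\dd\nu(x)\,\dd\nu(y).
\]
Since $I[\nu]$ is finite and $\ell(x)\leq pq|x|$, the measure $\nu$ has no atoms and $\int\cosh x\,\dd\nu(x)<+\infty$. We set
\[
k(x)=\ell'(x)=p\coth(px)+q\coth(qx).
\]
This function is odd, decreases on each half-line, and tends to $\pm pq$ at $\pm\infty$. We also note that $|w'|\leq w\leq\ln2$ and $w''\leq w$. Indeed, $\g$ obeys \eqref{hypg}, and $h=1/\cosh$ satisfies $|h'|\leq h$, $h''\leq h$ and $\int h=\pi$.

\subsection{Regularity and connectedness}

The two arguments in this subsection are the classical ones for logarithmic gases, see \cite{DKM,ST,BGK2}. We include them for completeness.

\begin{prop}\label{regularity}
There is a real-analytic function $P$ on $\R$, negative outside a compact set, such that $\nu$ has the density $\rho=\sqrt{\max(P,0)}$. The function
\[
\Phi(x)=\pv\int k(x-y)\rho(y)\,\dd y
\]
is continuous on $\R$ and equals $V'$ on the support of $\nu$.
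\end{prop}

\Proof
Write $k(x)=2/x+k_0(x)$. The function $k_0$ is odd, and it is holomorphic and bounded in the strip $|\Im z|<1/(pq)$. So $A=V'-k_0*\nu$ is holomorphic in that strip.

Let $f$ be real, bounded and Lipschitz. Push $\nu$ forward by $x\mapsto x+tf(x)$ and differentiate $I$ at $t=0$. Dominated convergence applies because $|k(x)|\leq pq+2/|x|$ and $V'=\Ord(\cosh)$. Minimality gives
\[
\int Af\,\dd\nu=\iint\frac{f(x)-f(y)}{x-y}\,\dd\nu(x)\,\dd\nu(y).
\]
By linearity we may take $f(x)=1/(z-x)$, with $z$ in the upper half of the strip. With
\[
\mathcal C(z)=\int\frac{\dd\nu(x)}{z-x},\qquad B(z)=\int\frac{A(z)-A(x)}{z-x}\,\dd\nu(x),
\]
the identity becomes $A\,\mathcal C-B=\mathcal C^2$, that is
\begin{equation}\label{quadratic}
(2\mathcal C-A)^2=-4\pi^2P,\qquad\text{where}\qquad P=\frac{4B-A^2}{4\pi^2}.
\end{equation}
The function $P$ is holomorphic in the whole strip and real on $\R$. On $\R$, and for fixed $N$, one has $A=\rr\sinh+\Ord(1)$ and $A'=\Ord(\cosh)$, whence $B=\Ord(\cosh)$. So $P(x)\to-\infty$ as $x\to\pm\infty$.

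By \eqref{quadratic}, $\mathcal C$ has a continuous boundary value $\mathcal C_+$ on $\R$. Indeed, $2\mathcal C-A$ is a branch of the square root near a point where $P\neq0$, and it tends to $0$ at a zero of $P$. By Stieltjes inversion, $\nu$ has the continuous density $\rho=-\Im\mathcal C_+/\pi$. The real and imaginary parts of \eqref{quadratic} then give
\[
\rho^2=\max(P,0),\qquad\rho\cdot(2\Re\mathcal C_+-A)=0 .
\]
In particular $\rho$ is H\"older continuous, so Plemelj's formula yields $\Phi-V'=2\Re\mathcal C_+-A$ on $\R$. This function is continuous. It vanishes where $\rho>0$, hence on the support. \qed

\medskip
Since $\widehat\varrho_{\mathrm{eq};\alpha}(\xi)=\tau_N\rho(\tau_N\xi)/N$, this proves part (i) of Theorem \ref{main}. From now on, $a<b$ denote the extreme points of the support of $\nu$.

The function $P$ has finitely many real zeros, each of finite order. So $\rho$ is absolutely continuous and $\rho'\in L^{3/2}(\R)$. An integration by parts gives
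\begin{equation}\label{decay}
\big|\la\,\F[\rho](\la)\big|\leq\|\rho'\|_{L^1}\max_{x\in[a,b]}\big|\ee^{\ii\la x}\big|,\qquad\la\in\Cx .
\end{equation}

\begin{lemma}\label{monotone}
The function $\Phi$ decreases on each component of the complement of the support, and $\Phi(\pm\infty)=\pm pqN$. If $N\geq|\alpha|+1$, then
\begin{equation}\label{apriori}
a<0<b,\qquad \ee^{b}\geq N/\rr,\qquad\ee^{-a}\geq N/\rr .
\end{equation}
If $\rr\geq1$, the support is the whole segment $[a,b]$.
\end{lemma}

\Proof
The first sentence follows from the corresponding properties of $k$. It implies that $V'(b)=\Phi(b)\geq pqN$. Therefore $\rr\sinh b\geq4N-|\alpha|-1\geq3N$, and likewise for $-a$. This gives \eqref{apriori}.

If $\rr\geq1$, then $V''\geq\rr-\ln2>0$. On a gap of the support, $\Phi-V'$ would be strictly decreasing and would vanish at both ends. So there is no gap. \qed

\medskip
This proves part (ii), with $a=\tau_Na_{N;\alpha}$ and $b=\tau_Nb_{N;\alpha}$.

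\subsection{An exact identity for the endpoint}

Legendre's integral $\int_0^\infty\frac{\sin\la x}{\ee^{2px}-1}\dd x=\frac{\pi}{4p}\coth\frac{\pi\la}{2p}-\frac1{2\la}$ shows that the Fourier transform of $\pv p\coth(px)$ is $\ii\pi\pv\coth\frac{\pi\la}{2p}$. Hence, as tempered distributions,
\begin{equation}\label{FourierPhi}
\F[\Phi]=2\ii\pi\pv\big(R\,\F[\rho]\big),\qquad
R(\la)=\frac12\Big(\coth\frac{\pi\la}{2p}+\coth\frac{\pi\la}{2q}\Big)=\frac{\sinh\frac{\pi\la}2}{2\sinh\frac{\pi\la}{2p}\sinh\frac{\pi\la}{2q}} .
\end{equation}
As in \cite{BGK,FLZ}, the symbol $R$ is factorised by Gamma functions. Let
\begin{equation}
G(z)=p^{-\frac z{2p}}q^{-\frac z{2q}}\,\frac{\Gamma\big(1+\frac z2\big)}{\Gamma\big(1+\frac z{2p}\big)\Gamma\big(1+\frac z{2q}\big)} .
\end{equation}
All zeros and poles of $G$ lie in $(-\infty,-2]$, and $G(0)=1$. The reflection formula and Stirling's formula give
\begin{equation}\label{factorisation}
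\la R(\la)\,G(\ii\la)\,G(-\ii\la)=\frac{pq}{\pi},\qquad\qquad G(z)\sim\Big(\frac{pq}{\pi z}\Big)^{1/2},
\end{equation}
the latter as $z\to\infty$, uniformly in any sector $|\arg z|\leq\pi-\delta$.

Equip $(0,\pi)$ with the probability measure $\mathbb P=\dd\phi/\pi$, denote the expectation by $\E$, and define
\begin{equation}
U(\phi)=\frac12\ln\frac{\big[p\sin(\phi/p)\big]^{1/p}\big[q\sin(\phi/q)\big]^{1/q}}{\sin\phi} .
\end{equation}
The moment formula below is a form of Kanter's factorisation of the stable laws \cite{Kanter,Simon}.

\begin{lemma}\label{kanter}
One has $U\geq0$, $\mathbb P(U>u)\leq\ee^{-2u}$ for all $u\in\R$, and $\E[\ee^{-zU}]=G(z)$ for $\Re z>-2$.
\end{lemma}

\Proof
By concavity, $\sin\phi\leq p\sin(\phi/p)\leq\phi$, and the same holds for $q$. Together with $\sin\phi\geq\phi(1-\phi/\pi)$, this gives $1\leq\ee^{2U}\leq\pi/(\pi-\phi)$. The first two claims follow.

By analyticity, it is enough to prove the third claim for $z>0$. Cauchy's beta integral \cite[(5.12.8)]{DLMF} reads
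\[
\int_{1/q+\ii\R}\big[s^{1/q}(1-s)^{1/p}\big]^{-z/2}\,\frac{\dd s}{2\ii\pi s}=\frac{\Gamma(\frac z2)}{\Gamma(1+\frac z{2q})\Gamma(\frac z{2p})}=\frac{c^{z}}{p}\,G(z),\qquad c=p^{\frac1{2p}}q^{\frac1{2q}},
\]
where the power of the bracket means $s^{-z/(2q)}(1-s)^{-z/(2p)}$ with principal branches. The integrand is $\Ord(|s|^{-1-z/2})$, so the line may be deformed into the curve
\[
s=\ee^{\ii\phi/p}\,\frac{\sin(\phi/q)}{\sin\phi},\qquad 1-s=\ee^{-\ii\phi/q}\,\frac{\sin(\phi/p)}{\sin\phi},\qquad-\pi<\phi<\pi,
\]
which meets $\R$ only at $1/q$. On this curve the bracket equals $c^{-2}\ee^{2U(|\phi|)}$, and $\dd s/s=\ii\,\dd\phi/p+\dd\ln|s|$. The term $\dd\ln|s|$ drops out by parity. So the integral equals $c^z\,\E[\ee^{-zU}]/p$. \qed

\begin{prop}\label{key}
For every $N\geq2$, one has $\E\big[\Phi(b-U)\big]=pqN$.
\end{prop}

\Proof
The function $\Psi(x)=\E[\Phi(x-U)]$ is bounded and continuous. By Lemma \ref{kanter}, \eqref{FourierPhi} and \eqref{factorisation},
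\[
\F[\Psi](\la)=G(-\ii\la)\,\F[\Phi](\la)=2\ii pq\,\pv\frac{\F[\rho](\la)}{\la\,G(\ii\la)} .
\]
The right-hand side is $\Ord(|\la|^{-3/2})$ at infinity by \eqref{decay}. So Fourier inversion holds pointwise, and
\[
\Psi(b)=\frac{\ii pq}{\pi}\,\pv\int_\R\frac{\ee^{-\ii\la b}\F[\rho](\la)}{\la\,G(\ii\la)}\,\dd\la .
\]
In the closed lower half-plane, the integrand is $\Ord(|\la|^{-3/2})$, again by \eqref{decay}. Its only singularity there is a simple pole at $0$, with residue $\F[\rho](0)=N$. The principal value is thus $-\ii\pi N$. \qed

\subsection{Large-$N$ expansion of the endpoints}

We now prove part (iv). Let $\rr\geq1$ and $N\geq|\alpha|+1$. In this subsection, implied constants depend only on $\rr$, $\bb$, $\g$ and a bound on $|\alpha|$. Put $m(x)=\min(\ee^{-x},\ee^{-3x})$. We claim that
\begin{equation}\label{Phiexp}
\Phi(x)=\frac\rr2\big(\ee^x-\kappa\,\ee^{-x}\big)-\alpha+\Ord\big(m(x)\big)\qquad\text{for all }x\leq b .
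\end{equation}
On $[a,b]$ one has $\Phi=V'$. Since $\sinh t/\cosh^2t=2\ee^{-t}+\Ord(m(t))$ on $\R$ and $m(x-y)\leq\ee^{3|y|}m(x)$, the properties \eqref{hypg} give
\[
-w'(x)=\int_\R\frac{\dd y}{2\pi}\,\g(y)\,\frac{\sinh(x-y)}{\cosh^2(x-y)}=\frac{\F[\g](\ii)}{\pi}\,\ee^{-x}+\Ord\big(m(x)\big).
\]
This proves \eqref{Phiexp} on $[a,b]$. For $x\leq a$, Lemma \ref{monotone} gives $V'(a)\leq\Phi(x)<0$ and $a<0$. So $\Phi(x)=\Ord(\ee^{-a})=\Ord(\ee^{-x})$. The explicit terms in \eqref{Phiexp} are also $\Ord(\ee^{-x})$ in that range, and $m(x)=\ee^{-x}$ there. The claim follows.

By Lemma \ref{kanter} and \eqref{apriori},
\[
\E\big[m(b-U)\big]=\int_\R|m'(t)|\,\mathbb P(U>b-t)\,\dd t\leq\ee^{-2b}\int_\R|m'(t)|\,\ee^{2t}\,\dd t=4\ee^{-2b}=\Ord(N^{-2}).
\]
Inserting \eqref{Phiexp} into Proposition \ref{key} therefore yields
\begin{equation}\label{scalar}
\frac\rr2\Big(G(1)\,\ee^b-\kappa\,G(-1)\,\ee^{-b}\Big)=pqN+\alpha+\Ord(N^{-2}).
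\end{equation}
The definition of $G$ and \eqref{factorisation} at $\la=\ii$ show that the constants \eqref{constants} are
\[
\mathfrak d_0=\frac{4pq}{\rr\,G(1)},\qquad\mathfrak d_1=\frac{\rr^2\,G(1)\,G(-1)}{4p^2q^2} .
\]
In terms of $X=2\ee^b/(\mathfrak d_0N)$, equation \eqref{scalar} becomes
\[
X=1+\frac{\alpha}{pqN}+\frac{\kappa\,\mathfrak d_1}{N^2X}+\Ord(N^{-3}).
\]
By \eqref{apriori}, $1/X$ is bounded. Hence $X=1+\Ord(1/N)$, and $X$ may be replaced by $1$ on the right-hand side. Taking the logarithm gives \eqref{expb}. Finally, $V_\alpha(-x)=V_{-\alpha}(x)$ implies $a_{N;\alpha}=-b_{N;-\alpha}$, which gives \eqref{expa}. \qed

\begin{remark}\label{allr}
The expansions hold for the extreme points of the support for every $\rr>0$. Indeed, if $(c,d)$ is a gap, then $V'(d)\leq\Phi\leq V'(c)$ on it. As $V'$ increases near $\pm\infty$ and tends to $\pm\infty$ there, this confines $c$ and $d$ to a compact set independent of $N$. So $\Phi=\Ord(1)$ on all gaps, and \eqref{Phiexp} remains true.
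\end{remark}

\section{The integral representation of the density}\label{Sdensity}

\subsection{The transform $\mathcal W_N$}

Let $L>0$, and let $\Hp^\pm$ be the upper and lower half-planes. We call a column $y=(y_1,y_2)^{\mathrm t}$ \emph{regular} if $y_1$ and $\la y_2$ are holomorphic on $\Cx\setminus\R$, have continuous boundary values on $\R$ from both sides, and the two boundary values of $\la y_2$ agree at $\la=0$. The matrix $\chi$ of \cite{BGK,DGK} solves the following Riemann--Hilbert problem.
\begin{itemize}
\item[(a)] Both columns of $\chi$ are regular.
\item[(b)] $\chi_+=J\chi_-$ on $\R\setminus\{0\}$, where $J(\la)=\begin{pmatrix}\ee^{\ii\la L}&0\\R(\la)&-\ee^{-\ii\la L}\end{pmatrix}$.
\item[(c)] $\chi(\la)=M(\la)\big(I_2+\chi_1/\la+\Ord(\la^{-2})\big)$ as $\la\to\infty$, for some constant matrix $\chi_1$, where $\sigma_3=\operatorname{diag}(1,-1)$ and
\[
M(\la)=\begin{cases}
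\begin{pmatrix}-\sgn(\Re\la)\,\ee^{\ii\la L}&1\\-1&0\end{pmatrix}(-\ii\la)^{-\sigma_3/2},&\la\in\Hp^+,\\[4mm]
\begin{pmatrix}-1&\sgn(\Re\la)\,\ee^{-\ii\la L}\\0&1\end{pmatrix}(\ii\la)^{-\sigma_3/2}\,\ee^{\ii\pi\sigma_3/2},&\la\in\Hp^- .
\end{cases}
\]
\end{itemize}
The matching at $\la=0$ in (a) is left implicit in \cite{DGK}. It follows from the relations $\chi_{21}(-\la)=-\chi_{21}(\la)$ and $\chi_{22}(-\la)=\la\chi_{21}(\la)-\chi_{22}(\la)$ recorded there for $\chi$.

Given a segment $[a_N,b_N]$, take $L=\tau_N(b_N-a_N)$ and a small $\epsilon>0$. The transform is
\begin{multline}\label{WN}
\mathcal W_N[f](\xi)=\frac{\tau_N^2}{2\pi}\int_{\R+2\ii\epsilon}\frac{\dd\la}{2\ii\pi}\int_{\R+\ii\epsilon}\frac{\dd\mu}{2\ii\pi}\,\frac{\ee^{-\ii\tau_N\la(\xi-a_N)}}{\mu-\la}\\
\times\Big\{\chi_{11}(\la)\chi_{12}(\mu)-\frac\mu\la\,\chi_{11}(\mu)\chi_{12}(\la)\Big\}\,\ee^{-\ii\tau_Nb_N\mu}\,\F[f](\tau_N\mu).
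\end{multline}
This formula is due to \cite{BGK}. We verify \eqref{densityformula} directly, and then show that $\chi$ exists.

\subsection{A Wronskian argument}

\begin{lemma}\label{wronskian}
Let $v$ and $y$ be regular columns such that $v_+=Jv_-$ and $y_+=Jy_--(0,H)^{\mathrm t}$, with $H$ entire. Then the function $D=\pm\det(v,y)$, $\la\in\Hp^\pm$, has continuous boundary values on all of $\R$, and
\[
D_+-D_-=-v_{1,+}H .
\]
\end{lemma}

\Proof
Away from $0$, the jump follows from $\det J=-1$. Since $v_{1,+}=\ee^{\ii\la L}v_{1,-}$, the boundary value $v_{1,+}$ extends to an entire function. By Morera's theorem, the functions $\la D$ on $\Hp^+$ and $\la(D-v_{1,+}H)$ on $\Hp^-$ glue into an entire function $E$. Now $\la\det(v,y)=v_1\cdot\la y_2-\la v_2\cdot y_1$ has the same limit at $0$ from both sides. Hence $E(0)=-E(0)=0$, and $D$ has no pole at the origin. \qed

\medskip
Apply the lemma, with $H=0$, to the two columns of a solution $\chi$. By (c) and Liouville's theorem, $\det\chi=\pm1$ on $\Hp^\pm$. If $\widetilde\chi$ is another solution, the lemma then shows that $\chi^{-1}\widetilde\chi$ is entire. It tends to $I_2$, so the solution is unique.

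\begin{prop}\label{representation}
Let $\rr\geq1$, and suppose that $\chi$ exists for $L=b-a$. Then \eqref{densityformula} holds.
\end{prop}

\Proof
Set $H(\la)=\int_a^bV'(x)\ee^{\ii\la(x-b)}\dd x$ and
\[
y(\la)=\begin{pmatrix}2\ii\pi\,\ee^{-\ii\la a}\F[\rho](\la)\\[1mm]\int_b^{+\infty}\Phi(x)\ee^{\ii\la(x-b)}\dd x\end{pmatrix}\ \text{on }\Hp^+,\qquad
y(\la)=\begin{pmatrix}2\ii\pi\,\ee^{-\ii\la b}\F[\rho](\la)\\[1mm]\int_{-\infty}^a\Phi(x)\ee^{\ii\la(x-a)}\dd x\end{pmatrix}\ \text{on }\Hp^- .
\]
The function $\Phi$ is monotone and bounded on each side of $[a,b]$, so $\Phi'$ is integrable there. An integration by parts shows that $\la y_2$ is bounded and continuous up to $\R$. Its limit at $0$ from $\Hp^\pm$ is $\pm\ii\Phi(\pm\infty)=\ii pqN$. Thus $y$ is regular, and $y=\Ord(1/\la)$ at infinity by \eqref{decay}.

Since $\Phi=V'$ on $[a,b]$, equation \eqref{FourierPhi} multiplied by $\ee^{-\ii\la b}$ reads
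\[
H+y_{2,+}+\ee^{-\ii\la L}y_{2,-}=R\,y_{1,-}\qquad\text{on }\R\setminus\{0\}.
\]
Also $y_{1,+}=\ee^{\ii\la L}y_{1,-}$. Hence $y_+=Jy_--(0,H)^{\mathrm t}$, and Lemma \ref{wronskian} applies to $D_j=\pm(\chi_{1j}y_2-\chi_{2j}y_1)$.

By (c), the first column of $\chi$ is $\Ord(|\la|^{-1/2})$ and the second is $\Ord(|\la|^{1/2})$. So $\la D_1$ and $D_2$ are $\Ord(|\la|^{-1/2})$, and each is the Cauchy integral of its jump. As $H(\mu)=\Ord(1/\mu)$ in horizontal strips, we may move the contour from $\R$ to $\R+\ii\epsilon$. For $\Im\la>\epsilon$, this gives
\[
D_1(\la)=-\int_{\R+\ii\epsilon}\frac{\dd\mu}{2\ii\pi}\,\frac{\mu}{\la}\,\frac{\chi_{11}(\mu)H(\mu)}{\mu-\la},\qquad
D_2(\la)=-\int_{\R+\ii\epsilon}\frac{\dd\mu}{2\ii\pi}\,\frac{\chi_{12}(\mu)H(\mu)}{\mu-\la} .
\]
On $\Hp^+$ one has $\det\chi=1$, so $y_1=\chi_{12}D_1-\chi_{11}D_2$. In other words,
\[
2\ii\pi\,\ee^{-\ii\la a}\F[\rho](\la)=\int_{\R+\ii\epsilon}\frac{\dd\mu}{2\ii\pi}\,\frac{H(\mu)}{\mu-\la}\Big\{\chi_{11}(\la)\chi_{12}(\mu)-\frac\mu\la\,\chi_{11}(\mu)\chi_{12}(\la)\Big\}.
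\]
Since $\rho'\in L^{3/2}$ has compact support, the Hausdorff--Young and H\"older inequalities show that $\F[\rho]$ is integrable on $\R+2\ii\epsilon$. We invert the Fourier transform along that line, and use
\[
\widehat\varrho_{\mathrm{eq};\alpha}(\xi)=\frac{\tau_N}{N}\rho(\tau_N\xi),\qquad H(\mu)=N\tau_N\,\ee^{-\ii\mu b}\,\F\big[V'_{N;\alpha}\mathbf 1_{\sigma_{N;\alpha}}\big](\tau_N\mu).
\]
The result is \eqref{densityformula}. \qed

\subsection{Existence of $\chi$}

It remains to check that \eqref{WN} is well defined for large $N$. We deform the contour as in \cite{BGK}, but use parity to reduce the problem to a scalar, non-singular integral equation.

\begin{lemma}\label{existence}
There is $L_0$ such that the problem {\rm(a)--(c)} has a solution for all $L\geq L_0$.
\end{lemma}

\Proof
Let $\gamma(\la)=\sqrt{\pi/(pq)}\,G(-\ii\la)$, so that $\la R(\la)\gamma(\la)\gamma(-\la)=1$. Let $\Sigma=\{t+\ii(1+|t|):t\in\R\}$, oriented from left to right. By \eqref{factorisation}, the function $\vartheta(\la)=\ee^{\ii\la L}\gamma(-\la)/\gamma(\la)$ is holomorphic and $\Ord(\ee^{-L\Im\la})$ near $\Sigma$ and in sectors around its two rays. For $\ups=\pm1$, consider
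\begin{equation}\label{fixedpoint}
f_\ups(\la)=1+\ups\int_\Sigma\frac{\dd\mu}{2\ii\pi}\,\frac{\vartheta(\mu)f_\ups(-\mu)}{\mu-\la} .
\end{equation}
For $\la\in-\Sigma$ one has $|\mu-\la|\geq2$, so the integral operator has norm $\Ord(\ee^{-L})$ on $L^\infty(-\Sigma)$. Hence \eqref{fixedpoint} has a bounded solution on $-\Sigma$ for large $L$, and it then defines $f_\ups$ on $\Cx\setminus\Sigma$. When $\Sigma$ is crossed upwards, $f_\ups$ jumps by $\ups\vartheta(\la)f_\ups(-\la)$. At infinity, $f_\ups$ has an asymptotic series in $1/\la$ with constant term $1$. This series is uniform in all directions, since the rays of $\Sigma$ can be tilted away from $\la$.

For $\la\in\Hp^+$, set
\[
Y^{\ups}_1(\la)=\gamma(\la)f_\ups(\la)+\ups\,\ee^{\ii\la L}\gamma(-\la)f_\ups(-\la)\,\mathbf 1_{\{\la\text{ below }\Sigma\}},\qquad
Y^{\ups}_2(\la)=\frac{\ups f_\ups(-\la)}{\la\gamma(\la)},
\]
and extend the column $Y^\ups$ to $\Hp^-$ by $Y^\ups(-\la)=\ups\sigma_3Y^\ups(\la)$. The two jumps of $Y_1^\ups$ on $\Sigma$ cancel, so $Y^\ups$ is holomorphic off $\R$. On $\R$,
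\[
Y^\ups_{1,-}=\ee^{-\ii\la L}\gamma(\la)f_\ups(\la)+\ups\gamma(-\la)f_\ups(-\la),\qquad Y^\ups_{2,-}=\frac{f_\ups(\la)}{\la\gamma(-\la)} .
\]
With $R=1/[\la\gamma(\la)\gamma(-\la)]$, this gives $Y^\ups_+=JY^\ups_-$. The columns $Y^{1}$ and $\la Y^{-1}$ are regular.

We turn to the behaviour at infinity. In $\Hp^+$, the difference $Y_1^\ups-\gamma f_\ups$ equals $\ee^{\ii\la L}Y_2^\ups/R$ below $\Sigma$ and vanishes above it. Moreover, $R-\sgn(\Re\la)$ decays exponentially in $|\la|$ between $\R$ and $\Sigma$, while $\ee^{\ii\la L}$ does so above $\Sigma$. Therefore
\[
Y^\ups_1-\sgn(\Re\la)\,\ee^{\ii\la L}Y^\ups_2=\gamma f_\ups+\Ord(|\la|^{-\infty})\qquad\text{in }\Hp^+ .
\]
Put $S(\la)=(-\ii\la)^{1/2}\gamma(\la)$. Using this estimate and its reflection, we find, up to $\Ord(|\la|^{-\infty})$,
\[
-\ii M^{-1}Y^\ups=\begin{pmatrix}\ups f_\ups(-\la)/S(\la)\\[1mm] S(\la)f_\ups(\la)/\la\end{pmatrix}\ \text{in }\Hp^+,\qquad
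-\ii M^{-1}Y^\ups=\begin{pmatrix}\ups S(-\la)f_\ups(-\la)\\[1mm] f_\ups(\la)/[\la S(-\la)]\end{pmatrix}\ \text{in }\Hp^- .
\]
Stirling's series for $\ln S$ contains only odd powers of $1/\la$. So both columns have the same asymptotic series, namely $\big(\ups T_\ups(-\la),\,T_\ups(\la)/\la\big)^{\mathrm t}$, where $T_\ups(\la)=1+t_\ups/\la+\cdots$ is the series of $Sf_\ups$. It follows that the matrix with columns
\[
-\ii\,Y^{1}\qquad\text{and}\qquad-\frac\ii2\Big[\la\big(Y^{1}+Y^{-1}\big)+(t_{1}-t_{-1})\,Y^{1}\Big]
\]
satisfies (a), (b) and (c). \qed

\medskip
By \eqref{apriori}, $b-a\geq2\ln(N/\rr)\geq L_0$ for $N$ large enough. Lemma \ref{existence} and Proposition \ref{representation} then give part (iii). The proof of Theorem \ref{main} is complete.

\section*{Conclusion}

The endpoints of the equilibrium measure for the Lukyanov integral are determined, up to $\Ord(N^{-3})$, by the scalar equation \eqref{scalar}. Its derivation needs only a half-residue, the monotonicity of $\Phi$ off the support, and an exponential tail bound. By Remark \ref{allr}, it does not even require the support to be connected. Our results concern the equilibrium measure only. For the asymptotics of the integral itself, we refer to \cite{Wang}.

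\end{document}
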